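\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\allowdisplaybreaks

\def\calG{\mathcal{G}}
\def\calK{\mathcal{K}}
\def\calQ{\mathcal{Q}}
\def\calR{\mathcal{R}}
\def\g{\mathfrak{g}}
\def\k{\Bbbk}

\DeclareMathOperator{\Lie}{\textsl{Lie}}
\DeclareMathOperator{\PL}{\textsl{PreLie}}
\DeclareMathOperator{\Nat}{\textsl{Nat}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title{Natural operators on vector fields in a fixed dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine, in every dimension $n$ and every arity, all natural multilinear operators from vector fields to tensor fields of any type $\alpha_1\ge\cdots\ge\alpha_n$ with $\alpha_n\ge 2n^2+3n+2$. They are spanned by tensor products of Lie polynomials, all relations between these follow from the Frobenius integrability relation, and their characters are given by a constant term formula. As a consequence, a Lie polynomial is an identity of vector fields in dimension $n$ if and only if its product with a fixed power of the determinant follows from the Frobenius relation.
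\end{abstract}

\maketitle

\section*{Introduction}

A natural operator on vector fields is a multilinear differential operator that takes several vector fields on an $n$-dimensional manifold, returns a tensor field, and has the same expression in all coordinate systems. The basic example is the Lie bracket
\[
[x,y]^a=\sum_{b=1}^n\left(x^b\partial_by^a-y^b\partial_bx^a\right),
\]
and one obtains further examples by iterating brackets and taking tensor products of the results. The problem of listing all invariant differential operators goes back to Veblen, and was given its modern form by Kirillov~\cite{Kir}. Operators with one tensor argument were classified by Rudakov~\cite{Rud} in 1974, and operators with two arguments by Grozman~\cite{Gro} in 1980. For an arbitrary number of vector fields, two situations are well understood.

The first is that of large dimension. The bracket above is the commutator of a pre-Lie product, whose iterations are indexed by rooted trees~\cite{CL}. Markl~\cite{Mar} proved that when the dimension is large compared with the arity, the natural operators with values in vector fields are exactly the elements of the suboperad $\Lie\subset\PL$. The position of that suboperad was studied by Chapoton~\cite{Cha} and by Dotsenko~\cite{Dot}, with the help of a right $\Lie$-module defined by generators and relations. If the dimension is fixed and the arity grows, rooted trees become linearly dependent. Lie polynomials then satisfy identities, and new natural operators appear, such as the $6$-commutator of vector fields on the plane found by Dzhumadil'daev~\cite{Dzh}.

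The second is that of dimension one. Feigin and Fuchs~\cite{FF} treated densities of generic weights in 1980, and Molev~\cite{Mol} computed in 1987 the characters of the spaces of Lie polynomials in vector fields on the line. In 2026, Dotsenko, Mashurov and Sartayev~\cite{DMS} showed that all invariant operations on these vector fields are Lie polynomials. Soon afterwards, Dotsenko, Petukhov, Wang and Zhang~\cite[Th.~3.3]{DPWZ} proved that all linear relations between products of at least two Lie polynomials follow from
\[
x\cdot[y,z]+y\cdot[z,x]+z\cdot[x,y]=0 .
\]
This is the main structural result behind their determination of the identities of vector fields on the line. They interpreted this relation as the Frobenius integrability condition for subalgebras of codimension one in a free Lie algebra.

For $n\ge2$, we know of no earlier description of natural operators that is valid in all arities. Here we give one, by generators and relations, for all tensor types that are twisted by a large enough power of the determinant. The required power depends on $n$ but not on the arity. The relation is the Frobenius condition in codimension $n$, and the proof rests on the Borel--Weil--Bott theorem. The idea of the relation comes from~\cite{DPWZ}, the use of Grassmannians follows the geometric method of Kempf, Lascoux and Weyman~\cite{Wey}, and our main complex is modelled on the derived moduli spaces of Ciocan-Fontanine and Kapranov~\cite{CFK}.

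\section{The main theorem}

We work over a field $\k$ of characteristic zero, and identify linear species with the corresponding Schur functors; thus $\Lie(V)$ is the free Lie algebra on $V$. Our terminology for operads and their modules is that of~\cite{LV}.

Fix $n\ge1$, and put $E=\k^n$, with basis $e_1,\ldots,e_n$ and dual basis $e^1,\ldots,e^n$. The Lie algebra of polynomial vector fields on $E$ and its graded dual are
\[
W=\bigoplus_{s\ge0}W^{(s)},\quad W^{(s)}=S^s(E^*)\otimes E,\qquad W^\vee=\bigoplus_{s\ge0}S^s(E)\otimes E^* .
\]
We write $L=\bigoplus_{s\ge2}W^{(s)}$, and $L^\vee$ for its graded dual. For integers $\alpha_1\ge\cdots\ge\alpha_n$, let $S_\alpha(E)$ be the irreducible $\GL(E)$-module of highest weight $\alpha$, and let $T_\alpha$ be the $W$-module of polynomial tensor fields with fibre $S_\alpha(E)$. For instance, $T_{(1,0,\ldots,0)}=W$, and $T_{(1,\ldots,1)}$ consists of $n$-vector fields. We put $|\alpha|=\sum\alpha_a$, and for a $\GL(E)$-module $M$ we set
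\[
M_\alpha=(M\otimes S_\alpha(E))^{\GL(E)} .
\]

Let $\Nat_\alpha(d)$ be the space of $W$-equivariant multilinear differential operators $W^{\times d}\to T_\alpha$. Substitution of Lie polynomials makes the species $\Nat_\alpha$ a right $\Lie$-module. An operator commuting with constant fields has constant coefficients, so it is determined by its value at the origin, an element of $(W^\vee)^{\otimes d}\otimes S_\alpha(E)$. It is $W$-equivariant exactly when that element is invariant under $\GL(E)$ and under $L$, which acts by zero on $S_\alpha(E)$. In other words, as in~\cite{Mar},
\[
\Nat_\alpha(V)=H^0(C(V)_\alpha),\qquad\text{where}\quad C(V)=\Lambda(L^\vee)\otimes S(V\otimes W^\vee)
\]
is the Chevalley--Eilenberg cochain complex of $L$ with coefficients in $S(V\otimes W^\vee)$.

For a Lie algebra $\g$, consider the algebra $A(\g)=S(\g\otimes E^*)$. We write $x^a$ for its generator $x\otimes e^a$, and put $\Delta(y_1,\ldots,y_n)=\det(y_b^a)$. The \emph{Frobenius ideal} $I(\g)\subset A(\g)$ is generated by the elements
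\begin{equation}\label{eq:frob}
\sum_{0\le i<j\le n+1}(-1)^{i+j}\,[x_i,x_j]^a\,\Delta(x_0,\ldots,\widehat{x_i},\ldots,\widehat{x_j},\ldots,x_{n+1}),
\end{equation}
where $x_0,\ldots,x_{n+1}\in\g$ and $1\le a\le n$. In terms of the linear forms $\theta^a\colon x\mapsto x^a$, these are, up to sign, the values of $d\theta^a\wedge\theta^1\wedge\cdots\wedge\theta^n$.

Evaluating Lie polynomials on generic vector fields and taking their components at the origin, we get a $\GL(E)$-equivariant algebra homomorphism
\[
\ev\colon A(\Lie(V))\to S(V\otimes W^\vee)
\]
with $L$-invariant image. If $\alpha_n\ge0$, then $A(\g)_\alpha=S_\alpha(\g)$ by the Cauchy formula, so $\ev$ induces a map of right $\Lie$-modules $\ev_\alpha\colon S_\alpha\circ\Lie\to\Nat_\alpha$. Its image is spanned by the operators $\psi(f_1\otimes\cdots\otimes f_p)$, where $p=|\alpha|$, the $f_i$ are Lie polynomials, and $\psi\colon E^{\otimes p}\to S_\alpha(E)$ is $\GL(E)$-equivariant. We call these operators \emph{tensor products of Lie polynomials}. Finally, we set
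\[
m=2n^2+3n+2,\qquad \chi(z_1,\ldots,z_n)=\frac{z_1^{-1}+\cdots+z_n^{-1}}{(1-z_1)\cdots(1-z_n)} .
\]

\begin{theorem}\label{th:main}
If $\alpha_n\ge m$, there is an isomorphism of right $\Lie$-modules
\[
\Nat_\alpha\cong (S_\alpha\circ\Lie)/I(\Lie)_\alpha .
\]
In more detail, for such $\alpha$:
\begin{enumerate}
\item every natural operator with values in $T_\alpha$ is a linear combination of tensor products of Lie polynomials;
\item the kernel of $\ev_\alpha$ is $I(\Lie)_\alpha$;
\item $H^t(C(V)_\alpha)=0$ for all $t>0$, and the trace on $\Nat_\alpha(d)$ of a permutation with cycles of lengths $d_1,\ldots,d_r$ is the constant term of
\[
z^\alpha\prod_{a<b}\Bigl(1-\frac{z_a}{z_b}\Bigr)\prod_{a=1}^n\ \prod_{\substack{\nu\in\mathbb{Z}_{\ge0}^n\\ |\nu|\ge2}}\Bigl(1-\frac{z^\nu}{z_a}\Bigr)\prod_{l=1}^r\chi(z_1^{d_l},\ldots,z_n^{d_l}),
\]
expanded by increasing total degree.
\end{enumerate}
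Moreover, for an arbitrary $\alpha$ and every $V$, we have $H^t(C(V)_\alpha)=0$ as soon as $t>\frac n2\max(0,m-3-\alpha_n)$.
\end{theorem}

\begin{proof}
We shall replace $C(V)$ by a complex made of Schur functors of the free Lie algebra, forget the bracket of that Lie algebra, and estimate the cohomology of what remains on a Grassmannian. We carry this out in eight steps. The space $V$ may be assumed finite-dimensional, and we write $F=\Lie(V)$.\\

\textsl{Step one: a complex attached to a Lie algebra. }
Let $\g$ be a Lie algebra. Its Chevalley--Eilenberg chain complex $\Lambda(\g)$, with $\Lambda^j(\g)$ in cohomological degree $-j$, is a dg cocommutative coalgebra. The space $W^\vee$ is a Lie coalgebra, since $[W^{(s)},W^{(s')}]\subset W^{(s+s'-1)}$. Hence $\Lambda(\g)\otimes W^\vee$ is a dg Lie coalgebra. As $L$ is a subalgebra of $W$, its annihilator in $\Lambda^0(\g)\otimes W^\vee$ is a dg coideal. We define $K(\g)$ to be the Chevalley--Eilenberg algebra of the quotient. It is the free graded commutative algebra on the spaces
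\[
G_{j,s}=\Lambda^j(\g)\otimes S^s(E)\otimes E^*\qquad(j\ge1,\ s\ge0,\quad\text{or}\quad j=0,\ s\ge2),
\]
with $G_{j,s}$ in cohomological degree $1-j$. Its differential is a sum $D=\partial+\delta$ of two $\GL(E)$-equivariant derivations. On generators, $\partial$ is linear and comes from the differential of $\Lambda(\g)$, while $\delta$ is quadratic and comes from the cobracket. In particular, $\delta$ does not involve the bracket of $\g$.

The subalgebra generated by $G_{1,0}$ is $A(\g)$. Both $\partial$ and $\delta$ vanish on it; for $\delta$, this is because all fields in $[L,W]$ vanish at the origin.

It is useful to describe maps out of $K(\g)$. An algebra homomorphism to a commutative dg algebra $(B,d)$ is a sequence of linear maps $\omega_j\colon\Lambda^j(\g)\to\prod_sW^{(s)}\otimes B^{1-j}$, where $\omega_0$ has components only with $s\ge2$. It commutes with the differentials exactly when $\sum_j\omega_j$ satisfies the Maurer--Cartan equation. If $\omega_j=0$ for all $j\ge2$, that equation reduces to
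\begin{gather*}
d\omega_0+\tfrac12[\omega_0,\omega_0]=0,\qquad d\omega_1(x)+[\omega_0,\omega_1(x)]=0,\\
\omega_1([x,y])=[\omega_1(x),\omega_1(y)].
\end{gather*}

\textsl{Step two: the case of the free Lie algebra. }
The subalgebra of $K(F)$ generated by $L^\vee=\bigoplus_sG_{0,s}$ and $V\otimes W^\vee$ is the complex $C(V)$. We claim that the inclusion $C(V)\to K(F)$ is a quasi-isomorphism.

Both complexes are graded by the degree in $V$ and by the \emph{weight} with respect to scalar matrices in $\GL(E)$; the space $G_{j,s}$ has weight $s-1$. The generators with $j\ge1$ have positive degree in $V$ and weight at least $-1$, and those with $j=0$ have positive weight. Therefore each bihomogeneous component is finite-dimensional. Filter it by the number of generators in a monomial; the differential of the associated graded complex is $\partial$. Since $F$ is free, the inclusion $\k\oplus V\to\Lambda(F)$ is a quasi-isomorphism. In characteristic zero, graded symmetric powers preserve quasi-isomorphisms, and the claim follows.

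The inclusion has a retraction. Let $\omega_0$ be the tautological $L$-valued cochain of $L$, let $\omega_1$ be the Lie algebra homomorphism sending each $v\in V$ to the corresponding generic vector field, and let $\omega_j=0$ for $j\ge2$. The first and the third of the equations above are clear. The second one holds for $x\in V$ by the definition of $C(V)$, and hence for all $x\in F$, because $d+[\omega_0,-]$ is a derivation. We obtain a map of dg algebras $K(F)\to C(V)$ that is the identity on $C(V)$ and equals $\ev$ on $A(F)$. Consequently,
\begin{equation}\label{eq:qis}
H^t(K(F)_\alpha)\cong H^t(C(V)_\alpha)\quad\text{for all }t,
\end{equation}
and the map $A(F)_\alpha\to H^0(K(F)_\alpha)$ is identified with $\ev_\alpha$.\\

\textsl{Step three: forgetting the bracket. }
Define the \emph{excess} of $G_{j,s}$ to be $j+s-1$, and extend it additively to monomials. The excess of $G_{1,0}$ is zero, and that of all other generators is positive. The derivation $\delta$ preserves the excess, and $\partial$ lowers it by one. Let $K_h(\g)$ be the component of excess $h$. The complex $K(\g)_\alpha$ has an exhaustive increasing filtration by the subcomplexes $\bigoplus_{h'\le h}K_{h'}(\g)_\alpha$, with graded pieces
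\[
(K_h(\g)_\alpha,\delta),\qquad h\ge0 .
\]
These depend only on the underlying vector space $U$ of $\g$. The excess is the sum of the degree in $U$ and the weight, so $K_h(U)_\alpha$ is a complex of homogeneous polynomial functors of degree $|\alpha|+h$. Its cohomology
\[
H^t_h=H^t(K_h(-)_\alpha,\delta)
\]
is a polynomial functor as well. To prove that $H^t_h=0$, we may thus evaluate it on a single finite-dimensional space $U$ whose dimension $N$ is as large as we wish. We fix $h$ and such a space $U$ until the end of step six.\\

\textsl{Step four: passing to the Grassmannian. }
Let $X$ be the Grassmannian of $n$-dimensional quotients of $U$, with the tautological exact sequence
\[
0\to\calR\to U\otimes\mathcal{O}_X\to\calQ\to0 .
\]
We use Bott's theorem~\cite{Bott} in the following form, see~\cite[Sec.~4.1]{Wey}. Given a dominant weight $u\in\mathbb{Z}^n$ and a partition $\beta$ with at most $N-n$ parts, form the sequence
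\begin{equation}\label{eq:bott}
\bigl(u_1+n-1,\ u_2+n-2,\ \ldots,\ u_n,\ \beta_1-1,\ \ldots,\ \beta_{N-n}-(N-n)\bigr).
\end{equation}
If two of its entries coincide, the bundle $S_u(\calQ)\otimes S_\beta(\calR)$ has no cohomology. Otherwise its cohomology lies in a single degree, equal to the number of pairs of entries in which the earlier one is smaller than the later one.

The algebra $A(U)$ is the coordinate ring of $\Hom(U,E)$. The surjective maps form an open subset of $\Hom(U,E)$ that is a principal $\GL(E)$-bundle over $X$, and whose complement has codimension at least two. Write $K_h(U)=A(U)\otimes K'_h$, where $K'_h$ is spanned by the monomials of excess $h$ in the generators other than $G_{1,0}$; it is finite-dimensional. Since $\delta$ is $A(U)$-linear, $K_h(U)\otimes S_\alpha(E)$ is an equivariant complex of free $A(U)$-modules. It descends to a bounded complex $\calK$ of vector bundles on $X$, whose terms are obtained from $K'_h\otimes S_\alpha(E)$ by replacing $E$ with $\calQ$, and whose complex of global sections is $K_h(U)_\alpha$.

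A monomial in $K'_h$ has at most $h$ factors, so the terms of $\calK$ are direct sums of bundles $S_u(\calQ)$ with $u_n\ge\alpha_n-h$. These have no higher cohomology: if $u_n\ge0$, the sequence~\eqref{eq:bott} is decreasing, and if $u_n<0$, it has a repetition, since $N$ is large. Hence $H^t_h(U)$ is the hypercohomology of $\calK$ in degree $t$.

Filter $\calK$ by the number of factors in a monomial of $K'_h$. The differential does not decrease this number, because constant vector fields commute. The part preserving it consists of the terms of the cobracket that have one factor in $G_{1,0}$. Bracketing with a constant field is differentiation, and its transpose is multiplication in $S(E)$. So that part is the derivation given on generators, up to nonzero scalars, by the Koszul differentials
\[
\Lambda^j(U)\otimes S^s(\calQ)\otimes\calQ^*\to\Lambda^{j-1}(U)\otimes S^{s+1}(\calQ)\otimes\calQ^* .
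\]
For each $k\ge2$, the generators with $j+s=k$ thus form the tensor product of $\calQ^*$ with the complex
\[
0\to\Lambda^k(U)\otimes\mathcal{O}_X\to\Lambda^{k-1}(U)\otimes\calQ\to\cdots\to S^k(\calQ)\to0 .
\]
This complex is locally split, and its only cohomology is $\Lambda^k(\calR)$, in the leftmost place, which has cohomological degree $1-k$. It follows that the associated graded complex of $\calK$ has a single cohomology sheaf. It lies in degree $-h$ and equals $S_\alpha(\calQ)\otimes\calG$, where
\begin{equation}\label{eq:G}
\calG=\bigoplus_{\sum_{k\ge2}(k-1)r_k=h}\ \bigotimes_{k\text{ even}}\Lambda^{r_k}\bigl(\Lambda^k(\calR)\otimes\calQ^*\bigr)\otimes\bigotimes_{k\text{ odd}}S^{r_k}\bigl(\Lambda^k(\calR)\otimes\calQ^*\bigr).
\end{equation}
We conclude that if $H^t_h\ne0$, then some summand $S_u(\calQ)\otimes S_\beta(\calR)$ of $S_\alpha(\calQ)\otimes\calG$ has nonzero cohomology in degree
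\[
i=t+h .
\]
We fix such a summand, coming from one term of~\eqref{eq:G}. Put $g=\sum_kr_k$, and let $b_1\ge b_2\ge\cdots$ be the lengths of the columns of $\beta$, extended by zeros.\\

\textsl{Step five: translating into combinatorics. }
The functor $S_\beta$ occurs in a tensor product of $g$ exterior powers of total degree $h+g$. Therefore
\begin{equation}\label{eq:size}
\beta_1\le g\le h,\qquad|\beta|=h+g\le2h .
\end{equation}

Next, apply the involution $s_\beta\mapsto s_{\beta'}$ of symmetric functions to the character of our term of~\eqref{eq:G} with respect to $\calR$. By~\cite[Sec.~I.8, Ex.~1]{Mac}, it turns $\Lambda^r\circ\Lambda^k$ for even $k$, and $S^r\circ\Lambda^k$ for odd $k$, into $\Lambda^r\circ S^k$. Hence, if $Y$ is a vector space with basis $y_1,y_2,\ldots$, the module $S_u(E)\otimes S_{\beta'}(Y)$ occurs in
\[
S_\alpha(E)\otimes\bigotimes_{k\ge2}\Lambda^{r_k}\bigl(S^k(Y)\otimes E^*\bigr).
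\]
In particular, $(u,\beta')$ is a weight of the latter space. All weights of $S_\alpha(E)$ have all their entries at least $\alpha_n$. So there exists a set $P$ of $g$ \emph{distinct} pairs $(\mu,a)$, each consisting of a monomial $\mu$ of degree at least two in $y_1,y_2,\ldots$ and a \emph{colour} $a\in\{1,\ldots,n\}$, with these properties:
\begin{itemize}
\item the sum of $\deg\mu-1$ over $P$ is $h$;
\item for each $k$, the sum over $P$ of the degrees of $\mu$ in $y_k$ is $b_k$;
\item $u_a\ge\alpha_n-g_a$ for each $a$, where $g_a$ is the number of pairs of colour $a$.
\end{itemize}

Let us now compute $i$. The sets $\{\beta_l-l:l\ge1\}$ and $\{k-1-b_k:k\ge1\}$ are complementary in $\mathbb{Z}$, see~\cite[Sec.~I.1, (1.7)]{Mac}. The sequence~\eqref{eq:bott} has no repetitions and $N$ is large, so there are integers $k_1>\cdots>k_n\ge1$ with
\[
u_a+n-a=k_a-1-b_{k_a}.
\]
The inequality $\beta_l-l>k-1-b_k$ holds exactly for $l\le b_k$. Together with the third property of $P$, this gives
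\begin{equation}\label{eq:column}
i=\sum_{a=1}^nb_{k_a},\qquad b_{k_a}\le k_a-1-\alpha_n+g_a .
\end{equation}

\textsl{Step six: the key estimate. }
Let $J$ be the set of colours $a$ with $k_a\le2n$, and put
\[
q=|J|,\qquad i'=\sum_{a\in J}b_{k_a},\qquad i''=i-i',\qquad g'=\sum_{a\in J}g_a .
\]
By~\eqref{eq:column}, we have
\begin{equation}\label{eq:one}
i'\le g'+q(2n-1-\alpha_n).
\end{equation}

We now estimate $b_1+\cdots+b_{2n}$ from both sides. Among the first $2n$ columns, there are $2n-q$ whose numbers are not of the form $k_a$. Each of them is at least as long as each of the $n-q$ columns with numbers $k_a$, $a\notin J$. Since $2n-q\ge2(n-q)$, we obtain
\[
i'+2i''\le b_1+\cdots+b_{2n}.
\]
Call a pair $(\mu,a)\in P$ \emph{pure} if $\mu$ involves only $y_1,\ldots,y_{2n}$. A pure pair contributes $\deg\mu$ to $b_1+\cdots+b_{2n}$, and any other pair contributes at most $\deg\mu-1$. Thus $b_1+\cdots+b_{2n}$ is at most $h$ plus the number of pure pairs.

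That number is easy to bound. There are $g-g'$ pairs with colour outside $J$. There are at most $h-g$ pairs with $\deg\mu\ge3$, since $h-g$ is the sum of $\deg\mu-2$ over $P$. The remaining pure pairs have colour in $J$ and a quadratic monomial in $2n$ variables; as the pairs are distinct, there are at most $qn(2n+1)$ of them. Altogether,
\begin{equation}\label{eq:two}
i'+2i''\le2h-g'+qn(2n+1).
\end{equation}
Adding~\eqref{eq:one} and~\eqref{eq:two}, and recalling that $t=i-h$, we arrive at
\begin{equation}\label{eq:key}
2t\le q(2n^2+3n-1-\alpha_n)=q(m-3-\alpha_n).
\end{equation}
The right hand side is bounded independently of $h$, which is what makes the result uniform in the arity.

We claim that \emph{if $\alpha_n\ge m$ and $i>0$, then $t\le-2$}. For $q\ge1$, this follows from~\eqref{eq:key}, which gives $2t\le-3$. Suppose that $q=0$ and $t\ge-1$, so that $i\ge h-1$. Then $k_n\ge2n+1$, and $b_{k_n}\ge i/n$, because $b_{k_n}$ is the largest of the $b_{k_a}$. By~\eqref{eq:size},
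\[
2h\ge|\beta|\ge k_nb_{k_n}\ge\frac{(2n+1)(h-1)}{n},
\]
so $h\le2n+1$. As $i>0$, we have $b_{k_n}\ge1$, and therefore $k_n\le\beta_1\le h$. Now~\eqref{eq:column} gives $1\le2h-1-\alpha_n$. Hence $\alpha_n\le4n<m$, a contradiction.\\

\textsl{Step seven: vanishing and characters. }
For an arbitrary $\alpha$, Inequality~\eqref{eq:key} shows that $H^t_h=0$ for all $h$ when $t>\frac n2\max(0,m-3-\alpha_n)$. By the filtration of step three, $H^t(K(F)_\alpha)=0$ for these $t$, and by~\eqref{eq:qis} the same holds for $C(V)_\alpha$. This proves the last assertion of the theorem, and the vanishing in~(3).

For $\alpha_n\ge m$, the character of $\Nat_\alpha(d)$ is therefore the equivariant Euler characteristic of the finite-dimensional complex $(\Lambda(L^\vee)\otimes(W^\vee)^{\otimes d})_\alpha$. The character of $W^\vee$ is $\chi$, and the weights of $L^\vee$ are the $z^\nu/z_a$ with $|\nu|\ge2$. By the Weyl character formula, $\dim M_\alpha$ is the constant term of the product of the character of $M$ with $z^\alpha\prod_{a<b}(1-z_a/z_b)$, and likewise for traces of operators commuting with $\GL(E)$. This yields the formula in~(3).\\

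\textsl{Step eight: generators and relations. }
Assume that $\alpha_n\ge m$. By the claim of step six, if $H^t_h\ne0$ and $t\ge-1$, then $i=0$, that is, $t=-h$. So $(t,h)$ is either $(0,0)$ or $(-1,1)$.

The lowest term of the filtration of $K(F)_\alpha$ is $A(F)_\alpha$, placed in degree zero. Let $\overline K$ be the quotient by it. We have just seen that $H^0(\overline K)=0$, and that $H^{-1}(\overline K)$ is spanned by the classes of cocycles of excess one. The long exact sequence and step two give an exact sequence
\[
H^{-1}(\overline K)\longrightarrow A(F)_\alpha\xrightarrow{\ \ev_\alpha\ }\Nat_\alpha(V)\longrightarrow0 ,
\]
which proves~(1). It also shows that the kernel of $\ev_\alpha$ is $\partial(Z)_\alpha$, where $Z$ is the space of $\delta$-cocycles of degree $-1$ and excess one in $K(F)$.

The component of $K(F)$ of degree $-1$ and excess one is $A(F)\otimes\Lambda^2(F)\otimes E^*$. On it, $\delta$ is, up to a nonzero scalar, the identity of $E^*$ tensored with the $A(F)$-linear map
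\[
A(F)\otimes\Lambda^2(F)\to A(F)\otimes F\otimes E,\qquad x\wedge y\mapsto\sum_{a=1}^n(x^a\otimes y-y^a\otimes x)\otimes e_a .
\]
This map does not involve the bracket. For a finite-dimensional space $U$ in place of $F$, of dimension at least $n+2$, it is part of the generalized Koszul complex of the generic matrix $U\to E$,
\[
A(U)\otimes\Lambda^{n+2}(U)\to A(U)\otimes\Lambda^2(U)\to A(U)\otimes U\otimes E\to A(U)\otimes S^2(E),
\]
in which the first arrow is the contraction with $\Delta$. That complex is exact at its two middle terms, since the maximal minors of a generic matrix generate an ideal of grade $\dim U-n+1$; see~\cite[Th.~A2.10]{Eis}. Taking the union over finite-dimensional subspaces $U\subset F$, we see that $Z$ is generated over $A(F)$ by the elements
\[
\sum_{0\le i<j\le n+1}(-1)^{i+j}\Delta(x_0,\ldots,\widehat{x_i},\ldots,\widehat{x_j},\ldots,x_{n+1})\otimes(x_i\wedge x_j)\otimes e^a .
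\]
The map $\partial$ is $A(F)$-linear, and sends $(x\wedge y)\otimes e^a$ to $[x,y]^a$, up to a global sign. So it takes these elements to the generators~\eqref{eq:frob}. Hence $\partial(Z)=I(F)$, which proves~(2).
\end{proof}

Any tensor type can be moved into the range of Theorem~\ref{th:main} by multiplying it by a power of the determinant. This gives a description of all natural operators, and of all Lie identities of vector fields, in which the exponent does not depend on the degree.

\begin{corollary}\label{cor:id}
Let $y_1,\ldots,y_n$ be distinct free generators of a free Lie algebra $F$.
\begin{enumerate}
\item An element $f\in F$ is an identity of $W$ if and only if the elements $f^a\Delta(y_1,\ldots,y_n)^m$, $1\le a\le n$, belong to the Frobenius ideal $I(F)$.
\item Let $\alpha$ be arbitrary, and let $k\ge\max(0,m-\alpha_n)$. For every natural operator $\nu$ with values in $T_\alpha$, the operator $\nu\otimes(y_1\wedge\cdots\wedge y_n)^{\otimes k}$ is a linear combination of tensor products of Lie polynomials.
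\end{enumerate}
\end{corollary}

\begin{proof}
By translation invariance, $f$ is an identity exactly when $\ev(f^a)=0$ for all $a$. The target of $\ev$ is a domain and $\ev(\Delta(y_1,\ldots,y_n))\ne0$, so this is equivalent to $\ev(f^a\Delta^m)=0$ for all $a$. The elements $f^a\Delta^m$ lie in the isotypic component of $A(F)$ of type $S_\alpha(E)^*$, with $\alpha=(m+1,m,\ldots,m)$. On that component, the kernel of $\ev$ agrees with $I(F)$ by Theorem~\ref{th:main}(2). The second assertion is Theorem~\ref{th:main}(1) for the type $\alpha+(k,\ldots,k)$.
\end{proof}

The classification also extends to operators having, besides vector fields, some arguments of arbitrary tensor types.

\begin{corollary}
Let $\gamma^1,\ldots,\gamma^r$ and $\alpha$ be dominant weights with
\[
\alpha_n-\gamma^1_1-\cdots-\gamma^r_1\ge m .
\]
Then, for every $d$, each $W$-equivariant multilinear differential operator
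\[
W^{\times d}\times T_{\gamma^1}\times\cdots\times T_{\gamma^r}\to T_\alpha
\]
is a linear combination of composites of Lie brackets, Lie derivatives, tensor products and $\GL(E)$-equivariant maps of fibres.
\end{corollary}

\begin{proof}
We use induction on the total order $s$ of the operator in its last $r$ arguments. Put $M=\Hom\bigl(\bigotimes_lS_{\gamma^l}(E),S_\alpha(E)\bigr)$. The part of order $s$ has components
\[
\sigma\in(W^\vee)^{\otimes d}\otimes S^{s_1}(E)\otimes\cdots\otimes S^{s_r}(E)\otimes M,\qquad s_1+\cdots+s_r=s .
\]
They are invariant under $\GL(E)$. They are also invariant under $L$ acting on $(W^\vee)^{\otimes d}$ alone, because the action of $L$ on the last $r$ arguments lowers the order. So $\sigma$ is a natural operator on vector fields. All weights of $\bigotimes_lS^{s_l}(E)\otimes M$ have all their entries at least $m$. By Theorem~\ref{th:main}(1), $\sigma$ is a linear combination of operators $\psi(f_1\otimes\cdots\otimes f_p)$, with Lie polynomials $f_i$ and equivariant maps $\psi\colon E^{\otimes p}\to\bigotimes_lS^{s_l}(E)\otimes M$.

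The module $M$ is polynomial of degree $p-s$, so its irreducible summands occur in $E^{\otimes(p-s)}$. By Schur--Weyl duality, after reordering the $f_i$ we may assume that $\psi$ symmetrizes the first $s$ factors in groups of sizes $s_1,\ldots,s_r$, and applies an equivariant map $\psi'\colon E^{\otimes(p-s)}\to M$ to the others. Consider the operator that applies to the $l$-th tensor argument the Lie derivatives along the Lie polynomials of the $l$-th group, and then applies $\psi'(f_{s+1}\otimes\cdots\otimes f_p)$ to the tensor product of the results. It has the required form, and its part of order $s$ is $\psi(f_1\otimes\cdots\otimes f_p)$. Subtracting such operators lowers the order, or leaves zero if $s=0$.
\end{proof}

\begin{remark}
Some positivity of $\alpha$ is necessary in Theorem~\ref{th:main}. For $\alpha=(1,0,\ldots,0)$ we have $I(\Lie)_\alpha=0$, while $W$ satisfies nontrivial identities, so~(2) fails. For $n=2$ and the same $\alpha$, the $6$-commutator of~\cite{Dzh} shows that~(1) fails. Our constant $m$ is not optimal in general: for $n=1$ it equals $7$, whereas~(2) holds from $\alpha_1=2$ on by~\cite[Th.~3.3]{DPWZ}. For $n=1$, the formula in~(3) says that $\dim\Nat_\alpha(d)$ is the number of permutations of $d$ letters with $d-\alpha_1$ inversions, in line with the formulas of Molev~\cite{Mol}. Finally, Corollary~\ref{cor:id} derives all identities of $W$ from a single relation only after multiplication by $\Delta^m$. It does not show that these identities have a finite basis in the usual sense, and for $n\ge2$ we leave that question open.
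\end{remark}

\end{document}
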